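\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\Cond}{\mathrm{Cond}}
\DeclareMathOperator*{\Min}{minimize}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A duality-free proof of the uniqueness condition for
$\ell_1$-synthesis and $\ell_1$-analysis minimizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Yan, and Yin showed that a solution of an $\ell_1$-synthesis or
$\ell_1$-analysis model, constrained or penalized, is unique exactly when a
kernel condition holds and a strict dual certificate exists. We prove this
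theorem by calculus alone. Off the support, we replace $|t|$ by
$\sqrt{1+t^2}$ and minimize over the null space of the measurements. The
slopes at the minimizer form the certificate, and it is strict because the
slope of $\sqrt{1+t^2}$ never reaches $\pm1$. One argument covers all three
formulations, with no appeal to duality, separation, or subdifferential
calculus. We also rederive the accompanying robustness bounds and correct
their constants for redundant dictionaries.
\end{abstract}

\section{Introduction}

A signal recovered by $\ell_1$ minimization is determined by the data only if
the minimizer is unique. For a fixed signal, the usual way to show this is to
exhibit a \emph{dual certificate}. Fuchs \cite{Fuchs} proved that a strict
certificate, together with a kernel condition, suffices in the synthesis
model. Necessity in that model was proved in \cite{GHS,ZYC}. The main theorem
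of Zhang, Yan, and Yin \cite[Theorem~1]{ZYY} gives both directions for the
more general analysis model, in three standard formulations.

The difficult direction is necessity, where a certificate has to be produced
from uniqueness alone. The proofs known to us obtain it from an existence
theorem of convex analysis or linear programming, such as strong duality,
strict complementarity, or the Hahn--Banach theorem. We obtain it by
differentiating one explicit function. This paper contains:
\begin{itemize}
\item a proof of the whole uniqueness theorem in about half a page, whose
analytic ingredients are that a continuous function has a minimum on a compact
set and that its derivative vanishes at an interior minimum;
\item a test for the condition by smooth minimization, using the same
function;
\item short proofs of the two robustness theorems of \cite{ZYY}, one of them
with corrected constants.
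\end{itemize}

Sections~\ref{sec:form} and~\ref{sec:main} give the models and the
statements. Section~\ref{sec:related} compares proofs and attributes the ideas
we use, and Section~\ref{sec:verify} gives the test. The main theorem is proved
in Section~\ref{sec:p1}, which relies on no other result. Robustness is treated
in Sections~\ref{sec:p2} and~\ref{sec:p3}.

\section{Problem Formulation}\label{sec:form}

\subsection{Notation}
Let $\Phi\in\RR^{m\times n}$ and $\Psi\in\RR^{n\times l}$ be given, and let
$\psi_1,\dots,\psi_l$ be the columns of $\Psi$. For
$J\subseteq\{1,\dots,l\}$, we write $J^c$ for its complement, $y_J$ for the
restriction of $y\in\RR^l$ to $J$, and $\Psi_J^Tx$ for $(\Psi^Tx)_J$. Signs are
taken entrywise, with $\sign(0)=0$, and a vector with no entries has norm $0$.
The spectral norm of a matrix is $\|\cdot\|$, and $\Cond(\Psi)$ is the ratio of
the largest to the smallest singular value of $\Psi$. We abbreviate
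\[
R(x):=\|\Psi^Tx\|_1 .
\]

\subsection{Problem formulations}
For data $b\in\RR^m$ and parameters $\lambda,\delta>0$, the three models are
\begin{subequations}\label{models}
\begin{align}
&\Min_x\ R(x)\quad\text{subject to }\Phi x=b,\label{bp}\\
&\Min_x\ \|\Phi x-b\|_2^2+\lambda R(x),\label{pen}\\
&\Min_x\ R(x)\quad\text{subject to }\|\Phi x-b\|_2\le\delta.\label{con}
\end{align}
\end{subequations}
The synthesis case is $\Psi=Id$.

\subsection{Geometry}\label{sec:geom}
Fix $\bar x$, and let $s=\sign(\Psi^T\bar x)$, $I=\supp(s)$, and $J=I^c$. For
small $h$, the increment $R(\bar x+h)-R(\bar x)$ equals
$\langle s,\Psi^Th\rangle+\sum_{j\in J}|\langle\psi_j,h\rangle|$. The graph of
this expression is a cone, and uniqueness makes it rise in every direction of
$\Ker(\Phi)$. We round off the cone from above, replacing each absolute value
by a hyperbola:
\begin{equation}\label{F}
F(h):=\langle s,\Psi^Th\rangle+\sum_{j\in J}\sqrt{1+\langle\psi_j,h\rangle^2}.
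\end{equation}
The rounded surface still has a lowest point over $\Ker(\Phi)$. At that point
the slopes of the hyperbolas balance the linear term, and each of them lies
strictly between $-1$ and $1$. Such a balance is exactly a strict certificate.

\section{Main Condition and Results}\label{sec:main}

\subsection{Main Condition}
Both conditions below come from \cite{ZYY}. They concern a point
$\bar x\in\RR^n$, with $I=\supp(\Psi^T\bar x)$.

\begin{condition}\label{c1}
For $J=I^c$:

(1) $\Ker(\Psi_J^T)\cap\Ker(\Phi)=\{0\}$;

(2) some $y\in\RR^l$ satisfies $\Psi y\in\Img(\Phi^T)$,
$y_I=\sign(\Psi_I^T\bar x)$, and $\|y_J\|_\infty<1$.
\end{condition}

We call such a $y$ a \emph{certificate}. The second condition asks for strict
inequality on only part of $I^c$.

\begin{condition}\label{c2}
For some $J\subseteq I^c$:

(1) $\Ker(\Psi_J^T)\cap\Ker(\Phi)=\{0\}$;

(2) some $y\in\RR^l$ satisfies $\Psi y\in\Img(\Phi^T)$,
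$y_I=\sign(\Psi_I^T\bar x)$, $\|y_J\|_\infty<1$, and $\|y\|_\infty\le1$.
\end{condition}

\subsection{Main Results}

\begin{theorem}[Uniqueness]\label{t1}
Let $\hat x$ solve one of the models \eqref{bp}, \eqref{pen}, \eqref{con}. In
the case of \eqref{con}, assume that $\Psi$ has full row rank. Then these
statements are equivalent:

1) $\hat x$ is the only solution of that model;

2) $\hat x$ satisfies Condition~\ref{c1};

3) $\hat x$ satisfies Condition~\ref{c2}.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1]{ZYY} without the assumption that $\Phi$ has full row
rank, which is known to be removable \cite{Gilbert,MS}. In \cite{ZYY}, the set
$J$ in Condition~\ref{c2} is required to be nonempty. When $I^c\ne\emptyset$,
our proof gives that version too, since it produces $J=I^c$. When
$I^c=\emptyset$, the requirement must be dropped, as \eqref{bp} with
$\Phi=\Psi=b=1$ shows.
\end{remark}

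In the next two theorems, $b=\Phi x^*+w$ and $\delta=\|w\|_2>0$. For a
certificate $y$, we fix $\beta$ with $\Psi y=\Phi^T\beta$ and put
$\theta=\|y_J\|_\infty$.

\begin{theorem}[Robustness to noise]\label{t2}
Let $x^*$ satisfy Condition~\ref{c1}. There are $C_3,C_4\ge0$ such that
\begin{equation}\label{norm}
\|\Psi^Th\|_1\le C_3\|\Phi h\|_2+C_4(1-\theta)\|\Psi_J^Th\|_1
\qquad\text{for all }h\in\RR^n.
\end{equation}
For any such constants:

1) if $\lambda=C_0\delta$ with $C_0>0$, each solution $x$ of \eqref{pen} obeys
$\|\Psi^T(x-x^*)\|_1\le C_1\delta$;

2) each solution $x$ of \eqref{con} obeys $\|\Psi^T(x-x^*)\|_1\le C_2\delta$.

\noindent Here
\[
C_1=C_3(2+C_0\|\beta\|_2)+\frac{C_4(1+C_0\|\beta\|_2/2)^2}{C_0},
\qquad C_2=2C_3+2C_4\|\beta\|_2 .
\]
\end{theorem}

\begin{remark}\label{r2}
Suppose that $\Psi$ has full row rank and $\|\Psi\|=1$. Let $r(J)$ be the least
$r\ge0$ with $\|u\|_2\le r\|\Phi u\|_2$ on $\Ker(\Psi_J^T)$. Let $\kappa$ be a
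constant such that every $h$ admits $u\in\Ker(\Psi_J^T)$ with
$\|\Psi^T(h-u)\|_1\le\kappa\|\Psi_J^Th\|_1$. Section~\ref{sec:p2} shows that
one may take
\begin{equation}\label{explicit}
C_3=r(J)\sqrt{|I|},\qquad
C_4=\kappa\,\frac{1+\Cond(\Psi)\|\Phi\|C_3}{1-\theta},
\end{equation}
with $\kappa=1$ when $\Psi$ is square. The constants in \cite[Theorem~2]{ZYY}
omit $\kappa$, and Section~\ref{sec:prevrob} shows that they can fail for
redundant $\Psi$. The term $C_0\|\beta\|_2$ in the formula for $C_1$ printed
there also lacks the factor $C_3$ that its proof gives.
\end{remark}

\begin{theorem}[Approximately sparse signals]\label{t3}
Let $I$ be any index set, for instance that of the largest entries of
$\Psi^Tx^*$, and let $J=I^c$. Suppose that (1) and (2) of Condition~\ref{c1}
hold for these sets and $\bar x=x^*$. There are $\rho,\tau\ge0$ with
$\|\Psi_I^Th\|_2\le\rho\|\Psi_J^Th\|_1+\tau\|\Phi h\|_2$ for all $h$, and each
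solution $x$ of \eqref{con} obeys
\[
\|\Psi^T(x-x^*)\|_2\le
\frac{2(1+\rho)}{1-\theta}\bigl(\|\Psi_J^Tx^*\|_1+\|\beta\|_2\delta\bigr)
+2\tau\delta .
\]
\end{theorem}

This is \cite[Theorem~3]{ZYY}, with the same constants.

\section{Related Works}\label{sec:related}

\subsection{Previous Uniqueness Proofs}
Earlier proofs of necessity differ mainly in the theorem that supplies $y$.

\emph{Linear programming.} The proof in \cite{ZYY} derives a null space
inequality, sets up an auxiliary $\ell_\infty$ program, and bounds its value
through the dual program. It then passes to \eqref{pen} and \eqref{con} by a
lemma, a corollary, and another auxiliary problem. In the synthesis case,
\cite{ZYC} applies strong duality twice, and Zhao \cite{Zhao} uses strict
complementarity. Mousavi and Shen \cite{MS} treat all convex piecewise affine
objectives by a Stiemke-type alternative, which they deduce from strong duality.

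\emph{Separation.} Cand\`es, Romberg, and Tao \cite{CRT} use the Hahn--Banach
theorem for Fourier measurements. The textbook proof for basis pursuit
\cite[Section~4.4]{FR} combines the null space inequality, a compactness
argument, and convex duality.

\emph{Subdifferential calculus.} Gilbert \cite{Gilbert} gave a short proof for
basis pursuit and an extension to polyhedral gauges. A central tool there is
that a polyhedral convex function $g$ has $\hat x$ as its only minimizer if and
only if $0\in\mathrm{int}\,\partial g(\hat x)$. Kuske and Petra \cite{KP}
obtain the analysis case of \eqref{bp} from this criterion, the sum rule, and
the calculus of relative interiors. For more general regularizers, see
\cite{FNT,HKS}.

Our proof needs none of these theorems and forms no dual problem. The strict
bound $\|y_J\|_\infty<1$ needs no estimate either, because it is visible in the
formula for $y$.

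Several of our steps are borrowed. Inequality \eqref{D} below is the null space
inequality of \cite{ZYY}. The use of a certificate to prove uniqueness follows
\cite{Fuchs,Tropp}, and the midpoint argument condenses the one in
\cite{ZYC,ZYY}. Reading multipliers off the gradient of a smooth function is a
classical device: see the treatment of Gordan's and Stiemke's theorems by sums
of exponentials in \cite[Section~2.2]{BL}. Square-root smoothing of the
absolute value is also standard \cite{AV}. Our contribution is to construct the
certificate from the function \eqref{F}, which we have not seen done elsewhere.

\subsection{Previous Robustness Bounds}\label{sec:prevrob}
Error bounds linear in $\delta$ under a certificate condition appear in
\cite{GHS,Grasmair,FPVDS,ZYY,FNT}. Sections~\ref{sec:p2} and~\ref{sec:p3}
follow that line of argument, including the completion of squares from
\cite{BO,GHS}, and we claim no new method for them.

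The following example shows that $\kappa$ cannot be removed from
\eqref{explicit}. For $0<\varepsilon\le1$ and $c=(2+\varepsilon^2)^{-1/2}$, take
\[
\Phi=\begin{pmatrix}1&0\\0&\varepsilon\end{pmatrix},\quad
\Psi=c\begin{pmatrix}1&1&0\\1&-1&\varepsilon\end{pmatrix},\quad
x^*=\begin{pmatrix}1\\0\end{pmatrix},\quad
w=\begin{pmatrix}0\\\delta\end{pmatrix},\quad 0<\delta\le\varepsilon/3 .
\]
Both matrices have full row rank, and $\|\Phi\|=\|\Psi\|=1$.
Condition~\ref{c1} holds with $I=\{1,2\}$, $y=(1,1,0)^T$, and $\beta=(2c,0)^T$.
Since $r(J)=1$ and $\Cond(\Psi)=1/(c\sqrt2)$, setting $\kappa=1$ would give
$C_2=2\sqrt2+4c+4<10$.

The feasible set of \eqref{con} is
$(x_1-1)^2+(\varepsilon x_2-\delta)^2\le\delta^2$. On this set
$0\le x_2\le2/3\le x_1$, so $R(x)=c(2x_1+\varepsilon x_2)$. The minimizer
therefore has $\varepsilon x_2=(1-1/\sqrt5)\delta$, and
\[
\|\Psi^T(x-x^*)\|_1\ge2c\,x_2>\frac{\delta}{2\varepsilon}.
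\]
This exceeds $10\delta$ once $\varepsilon\le1/20$. The example affects only the
constants in \cite[Theorem~2]{ZYY}; the linear rate asserted there is correct.

\section{Verifying the Condition}\label{sec:verify}

Condition~\ref{c1} is checked in \cite{ZYY} by a rank test and an $\ell_\infty$
program, and in \cite{ZYC} by a rank test and a logarithmic barrier on the dual
variable. The function $F$ of \eqref{F} encodes both parts of the condition.

\begin{proposition}
Part (2) of Condition~\ref{c1} holds if and only if $F$ has a minimizer on
$\Ker(\Phi)$. Both parts hold if and only if it has exactly one.
\end{proposition}

\begin{proof}
Any minimizer yields a certificate by formula \eqref{y} below. Conversely, let
$y$ be a certificate. For $h\in\Ker(\Phi)$ we have $\langle\Psi y,h\rangle=0$,
so
\[
F(h)=\sum_{j\in J}\Bigl(\sqrt{1+a_j^2}-y_ja_j\Bigr),\qquad a=\Psi_J^Th .
\]
As a function of $a$, this sum is strictly convex and coercive, because
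$|y_j|<1$. It has exactly one minimizer in the subspace $\Psi_J^T\Ker(\Phi)$.
Hence the minimizers of $F$ on $\Ker(\Phi)$ form a translate of
$\Ker(\Psi_J^T)\cap\Ker(\Phi)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec:p1}

Let $s=\sign(\Psi^T\hat x)$ and $I=\supp(s)$.

\medskip\noindent
$1)\Longrightarrow2)$. Put $J=I^c$, and let $h\in\Ker(\Phi)\setminus\{0\}$.
Moving along $h$ does not change $\Phi x$, so in each model uniqueness forces
$R(\hat x+th)>R(\hat x)$ for $t>0$. For small $t$ the entries of
$\Psi^T(\hat x+th)$ indexed by $I$ keep their signs, and so
\begin{equation}\label{D}
D(h):=\langle s,\Psi^Th\rangle+\|\Psi_J^Th\|_1
=\frac{R(\hat x+th)-R(\hat x)}{t}>0 .
\end{equation}
Thus $2\|\Psi_J^Th\|_1=D(h)+D(-h)>0$, which is part (1) of Condition~\ref{c1}.

Since $D$ is continuous and positively homogeneous, \eqref{D} and compactness
of the unit sphere give $c>0$ with $D(h)\ge c\|h\|_2$ on $\Ker(\Phi)$. The
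smooth function
\[
F(h)=\langle s,\Psi^Th\rangle+\sum_{j\in J}\sqrt{1+\langle\psi_j,h\rangle^2}
\]
satisfies $F\ge D$, so it attains its minimum over $\Ker(\Phi)$ at some $h^*$.
Its gradient there is $\Psi y$, where
\begin{equation}\label{y}
y_I=s_I,\qquad
y_j=\frac{\langle\psi_j,h^*\rangle}{\sqrt{1+\langle\psi_j,h^*\rangle^2}}
\in(-1,1)\quad(j\in J).
\end{equation}
By minimality, $\Psi y\in\Ker(\Phi)^\perp=\Img(\Phi^T)$. This is part (2).

\medskip\noindent
$2)\Longrightarrow3)$. Take $J=I^c$.

\medskip\noindent
$3)\Longrightarrow1)$. Let $x$ be any solution. We first check that
$\Phi x=\Phi\hat x$, which is automatic for \eqref{bp}. Otherwise, at the
midpoint $z=(x+\hat x)/2$, the term $\|\Phi\cdot-b\|_2^2$ is strictly below the
average of its values at $x$ and $\hat x$, and $R$ is at most its average. For
\eqref{pen}, this contradicts optimality. For \eqref{con}, it makes $tz$
feasible for some $t\in(0,1)$, so $R(\hat x)\le R(tz)\le tR(\hat x)$. Then
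$R(x)=R(\hat x)=0$, and the rank assumption gives $x=\hat x=0$, again a
contradiction.

Thus $\Phi x=\Phi\hat x$, and optimality gives $R(x)=R(\hat x)$. Take $J$ and
$y$ from Condition~\ref{c2}, and put $v=\Psi^Tx$. Since
$\Psi y\in\Img(\Phi^T)$,
\[
\langle y,v\rangle=\langle\Psi y,x\rangle=\langle\Psi y,\hat x\rangle
=R(\hat x)=\|v\|_1 .
\]
As $\|y\|_\infty\le1$, this forces $v_j=0$ whenever $|y_j|<1$. Hence
$\Psi_J^Tx=0=\Psi_J^T\hat x$, and
$x-\hat x\in\Ker(\Psi_J^T)\cap\Ker(\Phi)=\{0\}$. \qed

\section{Proof of Theorem \ref{t2}}\label{sec:p2}

One inequality serves for both robustness theorems.

\begin{lemma}\label{lem}
Under the hypotheses of Theorem~\ref{t2} or Theorem~\ref{t3}, every $h\in\RR^n$
satisfies
\[
(1-\theta)\|\Psi_J^Th\|_1\le
R(x^*+h)-R(x^*)-\langle\beta,\Phi h\rangle+2\|\Psi_J^Tx^*\|_1 .
\]
\end{lemma}

\begin{proof}
Write $z=\Psi^Tx^*$ and $v=\Psi^Th$. For $i\in I$, we have
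$|z_i+v_i|\ge|z_i|+y_iv_i$. For $j\in J$, we have
$|z_j+v_j|\ge|v_j|-|z_j|\ge(1-\theta)|v_j|+y_jv_j-|z_j|$. Sum over all indices
and use $\langle y,v\rangle=\langle\beta,\Phi h\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By part (1) of Condition~\ref{c1}, $\|\Phi h\|_2+\|\Psi_J^Th\|_1$ is a norm on
$\RR^n$. It therefore dominates every seminorm up to a constant, which gives
\eqref{norm}. Let $h=x-x^*$, and note that $\Psi_J^Tx^*=0$.

For \eqref{pen}, put $p=\Phi x-b+\lambda\beta/2$ and $q=w-\lambda\beta/2$, so
that $p+q=\Phi h$. Lemma~\ref{lem} and the optimality of $x$ give
\[
\lambda(1-\theta)\|\Psi_J^Th\|_1
\le\|w\|_2^2-\|\Phi x-b\|_2^2-\lambda\langle\beta,\Phi h\rangle
=\|q\|_2^2-\|p\|_2^2 .
\]
Hence $\|\Phi h\|_2\le2\|q\|_2$ and
$(1-\theta)\|\Psi_J^Th\|_1\le\|q\|_2^2/\lambda$. Since
$\|q\|_2\le(1+C_0\|\beta\|_2/2)\delta$, statement 1) follows from \eqref{norm}.

For \eqref{con}, the point $x^*$ is feasible, so $R(x)\le R(x^*)$ and
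$\|\Phi h\|_2\le2\delta$. Lemma~\ref{lem} gives
$(1-\theta)\|\Psi_J^Th\|_1\le2\|\beta\|_2\delta$, and statement 2) follows from
\eqref{norm}.
\end{proof}

\begin{proof}[Proof of Remark \ref{r2}]
A finite $\kappa$ exists: take $h-u=(\Psi_J^T)^+\Psi_J^Th$, where ${}^+$ is the
pseudo-inverse. If $\Psi$ is square, we can instead solve
$\Psi_I^Tu=\Psi_I^Th$ and $\Psi_J^Tu=0$, which gives $\kappa=1$. For any
$u\in\Ker(\Psi_J^T)$,
\[
\|\Psi^Tu\|_1\le\sqrt{|I|}\,\|u\|_2\le C_3\|\Phi u\|_2
\le C_3\|\Phi h\|_2+C_3\|\Phi\|\Cond(\Psi)\|\Psi^T(h-u)\|_1 .
\]
Choose $u$ as in the definition of $\kappa$ and add $\|\Psi^T(h-u)\|_1$ to both
sides. This proves \eqref{norm} with the constants \eqref{explicit}.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{sec:p3}

The constants $\rho$ and $\tau$ exist because $\|\Phi h\|_2+\|\Psi_J^Th\|_1$ is
a norm. For $h=x-x^*$, we again have $R(x)\le R(x^*)$ and
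$\|\Phi h\|_2\le2\delta$, so Lemma~\ref{lem} gives
\[
(1-\theta)\|\Psi_J^Th\|_1\le2\|\Psi_J^Tx^*\|_1+2\|\beta\|_2\delta .
\]
Substituting this into
$\|\Psi^Th\|_2\le\|\Psi_I^Th\|_2+\|\Psi_J^Th\|_1
\le(1+\rho)\|\Psi_J^Th\|_1+2\tau\delta$
gives the stated bound. \qed

\end{document}
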